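\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\hD}{h_{\Delta}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On the High-SNR Capacity of the Electro-Optic\\
Frequency Comb Channel: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A channel with $M$ parallel subchannels is considered, whose phases are driven
by the two Wiener phase-noise sources of an electro-optic frequency comb. Farsi
\emph{et al.} bounded its capacity at high signal-to-noise ratio (SNR) to within
a constant, showing that the pre-log is $M-1$ and that the bounds meet for $M=2$.
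A short, self-contained proof of this result is given, with the same constants.
The upper bound follows by data processing from a Gaussian channel with two
nonnegative inputs. The lower bound follows from successive decoding and
dominated convergence. A separate argument closes the remaining gap and gives the
capacity, up to a vanishing term, for every $M$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{scillator} phase noise limits what a coherent receiver gains
from additional signal power. For one channel with stationary phase noise,
Lapidoth \cite{lapidoth} found the high-SNR capacity up to a vanishing term. With
several subchannels, the answer depends on how their phases are coupled. Durisi
\emph{et al.} \cite{durisi} treated a phase shared by all subchannels, and Yang
and Shamai \cite{yang} studied the pre-log when the phases are separate.

An electro-optic frequency comb (EO-comb) couples the phases in an intermediate
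way. A laser adds the same phase to every comb line, while a radio-frequency
oscillator adds a phase proportional to the line number \cite{ishizawa}. The main
result of Farsi \emph{et al.} \cite[Theorems 3 and 4]{farsi} is a pair of high-SNR
capacity bounds for this channel. They have pre-log $M-1$, differ by a constant,
and agree for $M=2$.

The proof in \cite{farsi}, the only one we know, uses some twenty lemmas. Its
converse combines duality with the escape-to-infinity property \cite{moser} and
with entropy asymptotics for noncentral chi-square variables. Its direct part uses
von Mises approximations and a truncated gamma input whose parameters vary with
the SNR. That input is tuned to the power constraint through incomplete gamma
functions and the Lambert $W$ function.

\subsection{Contributions}
We prove the same high-SNR bounds from the basic properties of entropy
\cite{cover} and one elementary lemma about triangles.
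\begin{itemize}
\item For the upper bound, we rotate the input so that its first two entries are
nonnegative. The output is then a function of two channel outputs, one with phase
noise only and one with Gaussian noise only. The resulting bound is explicit at
every SNR and has the required constant, so no escape-to-infinity argument is
needed.
\item For the lower bound, we bound the uncertainty about the input in polar
coordinates. The input is one fixed distribution, scaled with the SNR. Every
limit is taken by dominated convergence, so no truncation is needed.
\item Going beyond \cite{farsi}, we determine the exact high-SNR constant for
every $M$. This part is not used in the proof of the two bounds.
\end{itemize}

Several ingredients come from earlier work. The limiting input distribution and
the phase combinations \eqref{eq:B} are those of \cite{farsi}. The polar
decomposition of mutual information is developed by Goebel \emph{et al.}
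\cite{goebel}. For a single Wiener phase-noise channel, amplitude and phase are
bounded separately in \cite{barletta,rini}, and Ghozlan and Kramer \cite{ghozlan}
decode the amplitude first and then the phase, with the previous symbol as a
reference. Those three papers aim at the pre-log or a constant gap, whereas here
the constant term must be kept. Auxiliary output densities with a narrow Gaussian
tail on the negative axis are used for intensity channels in \cite{lmw,ma}.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the
results. An example and a discussion follow in Sections~\ref{sec:example}
and~\ref{sec:disc}. Appendices~\ref{app:prelim}--\ref{app:hsnr} contain the whole
proof of the high-SNR bounds, and Appendix~\ref{app:exact} derives the exact
constant.

\section{System Model}\label{sec:model}
\subsection{Notation}
An underline marks a vector with $M$ entries, $\ul{x}=(x_0,\dots,x_{M-1})$. A bar
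marks a pair, and $\bar x=(x_0,x_1)$ consists of the first two entries of
$\ul{x}$. A sequence $(\ul{x}_1,\dots,\ul{x}_n)$ is written $\ul{x}^n$. Scalar
functions and inequalities act entrywise, and $\circ$ is the entrywise product.
Phases lie in $\T=\R/2\pi\mathbb{Z}$, which is identified with $[-\pi,\pi)$, and
$\angle0=0$. Logarithms are natural; the high-SNR statements hold unchanged in
any base.

\subsection{EO-Comb Phase-Noise Channel}
Fix $M\ge2$. At time $k$, the channel of \cite{farsi} is
\begin{equation}\label{eq:channel}
\ul{y}_k=e^{j\ul{\theta}_k}\circ\ul{x}_k+\ul{w}_k,\qquad
\theta_{k,m}=\theta_k^{\mathrm c}+m\theta_k^{\mathrm r},\quad m=0,\dots,M-1,
\end{equation}
where the $\ul{w}_k$ are independent $\CN(\ul{0},\mathrm{I}_M)$ vectors. The
sources $\{\theta^{\mathrm c}_k\}$ and $\{\theta^{\mathrm r}_k\}$ are independent
random walks on $\T$ with uniform initial values. Their increments
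$\Delta_k^{\mathrm c}$ and $\Delta_k^{\mathrm r}$ are wrapped zero-mean Gaussians
with fixed parameters $\sigma_{\mathrm c}^2,\sigma_{\mathrm r}^2>0$. The input,
the phase noise, and the additive noise are mutually independent.

The first two phases determine all the others:
\begin{equation}\label{eq:A}
\ul{\theta}_k=A\bar\theta_k,\qquad (A\bar t\,)_m=(1-m)t_0+mt_1 .
\end{equation}
The pair $\bar\theta_k$ is uniform on $\T^2$ and has independent increments
$\bar\delta_k=(\Delta_k^{\mathrm c},\Delta_k^{\mathrm c}+\Delta_k^{\mathrm r})$.
Their probability density function (pdf) $f$ is continuous and positive on $\T^2$.
Since a shear preserves area,
\begin{equation}\label{eq:hD}
\hD:=h(\Delta^{\mathrm c},\Delta^{\mathrm r})=h(\bar\delta),\qquad
h(\bar\theta^n)=2\log(2\pi)+(n-1)\hD\ge n\hD .
\end{equation}

Let $B$ be the $(M-2)\times M$ matrix, with rows numbered $2,\dots,M-1$, given by
\begin{equation}\label{eq:B}
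(B\ul{t})_2=t_2-2t_1+t_0,\qquad
(B\ul{t})_m=t_m-t_{m-1}-t_{m-2}+t_{m-3},\quad m>2 .
\end{equation}
Then $BA=0$, so $B$ cancels the phase noise. The map
$\ul{t}\mapsto(\bar t,B\ul{t})$ has a triangular integer matrix with unit
diagonal. It is therefore a volume-preserving bijection of both $\R^M$ and
$\T^M$. For $M=2$, $B$ is empty and the terms involving it are omitted.

\subsection{Channel Capacity}
The capacity at SNR $\rho$ is
\begin{equation}
C(\rho)=\lim_{n\to\infty}\frac1n\sup I(\ul{x}^n;\ul{y}^n),
\end{equation}
with the supremum taken over inputs satisfying
$\sum_{k=1}^n\E\norm{\ul{x}_k}^2\le n\rho$. Throughout, $o(1)$ refers to
$\rho\to\infty$.

\section{Main Results}\label{sec:main}
\subsection{Capacity Bounds}
We begin with two bounds that hold at every SNR. Both are proved in
Appendix~\ref{app:bounds}.

\begin{theorem}\label{th:ub}
With $\nu=1+\rho/(M-1)$, the capacity of \eqref{eq:channel} satisfies
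\begin{equation}\label{eq:ub}
C(\rho)\le(M-1)\log\nu+2\log\pi-\hD+\tfrac52\nu^{-1/3}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:lb}
Let $\ul{s}>0$ be a random vector with $h(\ul{s})$ finite and
$\E\norm{\ul{s}}^2\le\rho$. Let $\ul{z}\sim\CN(\ul{0},\mathrm{I}_M)$ be independent
of $\ul{s}$, and put $\ul{r}=|\ul{s}+\ul{z}|$ and $\ul{\eta}=\angle(\ul{s}+\ul{z})$.
Then
\begin{equation}\label{eq:lb}
C(\rho)\ge h(\ul{s})+M\log(2\pi)-h(\ul{r}-\ul{s})
-h(\bar\delta+\bar\eta-\bar\eta')-h(B\ul{\eta}\mid\ul{s}).
\end{equation}
Here $\bar\delta\sim f$, $\bar\eta'$ is a copy of $\bar\eta$, and
$\bar\delta,\bar\eta,\bar\eta'$ are independent. The sum
$\bar\delta+\bar\eta-\bar\eta'$ is taken in $\T^2$, and $B\ul{\eta}$ in $\R^{M-2}$.
\end{theorem}

The three subtracted entropies in \eqref{eq:lb} are the costs of decoding the
amplitudes, the first two phases, and the remaining phases.

\subsection{High-SNR Capacity Bounds}
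The next two theorems are the main result of \cite{farsi}. They are proved in
Appendix~\ref{app:hsnr}.

\begin{theorem}\label{th:hub}
The capacity satisfies $C(\rho)\le U_{\mathrm{hsnr}}(\rho)+o(1)$, where
\begin{equation}
U_{\mathrm{hsnr}}(\rho)=(M-1)\log\frac{\rho}{M-1}+2\log\pi-\hD .
\end{equation}
\end{theorem}

\begin{theorem}\label{th:hlb}
Let $\ul{u}>0$ have independent entries, with $u_0^2,u_1^2$ gamma distributed with
shape $1/2$ and scale $1$, and $u_2^2,\dots,u_{M-1}^2$ exponential with mean $1$.
Then
\begin{equation}\label{eq:hlb}
C(\rho)\ge U_{\mathrm{hsnr}}(\rho)-\frac12\sum_{m=2}^{M-1}g_{\mathrm{hsnr}}(m)+o(1),
\end{equation}
where
\begin{equation}\label{eq:g}
g_{\mathrm{hsnr}}(m)=
\begin{cases}
\E\log\Bigl(1+4\dfrac{u_2^2}{u_1^2}+\dfrac{u_2^2}{u_0^2}\Bigr),&m=2,\\[3mm]
\E\log\Bigl(1+\dfrac{u_m^2}{u_{m-1}^2}+\dfrac{u_m^2}{u_{m-2}^2}
+\dfrac{u_m^2}{u_{m-3}^2}\Bigr),&m>2.
\end{cases}
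\end{equation}
\end{theorem}

The arXiv version of \cite[Theorem 4]{farsi} states \eqref{eq:hlb} without the
factor $1/2$, although that factor appears in its derivation. Since
$g_{\mathrm{hsnr}}(m)\ge0$, Theorem~\ref{th:hlb} gives both forms. The
expectations in \eqref{eq:g} are finite, so the pre-log is $M-1$. For $M=2$ the sum
is empty, and $C(\rho)=\log\rho+2\log\pi-\hD+o(1)$.

For $M>2$, the two bounds leave a gap. The following result, proved in
Appendix~\ref{app:exact}, closes it.

\begin{theorem}\label{th:exact}
For every $M\ge2$,
\begin{equation}\label{eq:exact}
C(\rho)=(M-1)\log\frac{\rho}{M-1}+\log J_M-\hD+o(1),\qquad
J_M=\int_{\R^2}\prod_{m=0}^{M-1}\frac{1}{1+(a+mb)^2}\,da\,db .
\end{equation}
\end{theorem}

\section{A Numerical Example}\label{sec:example}
Substitute $t_0=a$ and $t_1=a+b$ in \eqref{eq:exact}. This gives $J_2=\pi^2$, in
agreement with Theorems~\ref{th:hub} and~\ref{th:hlb}. It also gives
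$J_3=\pi^2\,\E[(1+(2t_1-t_0)^2)^{-1}]$, where $t_0,t_1$ are independent standard
Cauchy variables. As $2t_1-t_0$ is Cauchy with scale $3$, the expectation is $1/4$.
Hence, for three subchannels, the high-SNR capacity lies exactly two bits below
$U_{\mathrm{hsnr}}(\rho)$. Each further subchannel multiplies the integrand by a
factor smaller than one, so Theorem~\ref{th:hub} is tight only for $M=2$.

\section{Discussion and Conclusions}\label{sec:disc}
The proof of Theorem~\ref{th:ub} explains each term of $U_{\mathrm{hsnr}}$. Once two
input phases are removed, $2M-2$ real dimensions remain, which gives the pre-log.
Two of these dimensions are nonnegative, which costs $2\log2$. The two removed
phases carry at most $2\log(2\pi)-\hD$.

Our subject has been the high-SNR result. The finite-SNR expressions in
\cite[Theorems 1 and 2]{farsi}, from which it is obtained there, are not rederived.
Theorems~\ref{th:ub} and~\ref{th:lb} take their place in the argument, and we do
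not claim that they are tighter at a given SNR. The rate of convergence in
Theorem~\ref{th:exact}, and its dependence on the phase-noise variances, remain
open.

\appendices
\section{Mathematical Preliminaries}\label{app:prelim}
We use Gibbs' inequality $h(v)\le-\E\log q(v)$, valid for every pdf $q$. For
$v\in\R^d$, the choice $q(v)=\pi^{-d/2}e^{-\norm{v}^2}$ gives
\begin{equation}\label{eq:gauss}
h(v)\le\frac d2\log\pi+\E\norm{v}^2 .
\end{equation}
A conditional entropy is unchanged when a function of the conditioning variables
is added to its argument. Reduction modulo $2\pi$ does not increase entropy,
because it does not decrease the density at the observed point.

The entries of $\ul{w}_k$ may be rotated by any phases that depend on the input
and the phase noise. The rotated vectors $\ul{z}_k$ are again independent
$\CN(\ul{0},\mathrm{I}_M)$ vectors, independent of the input and the phase noise.
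In particular, with $\ul{s}_k=|\ul{x}_k|$ and $\ul{\varphi}_k=\angle\ul{x}_k$, the
channel reads
\begin{equation}\label{eq:polar}
|\ul{y}_k|=\ul{r}_k:=|\ul{s}_k+\ul{z}_k|,\qquad
\angle\ul{y}_k=\ul{\varphi}_k+A\bar\theta_k+\ul{\eta}_k,\qquad
\ul{\eta}_k:=\angle(\ul{s}_k+\ul{z}_k).
\end{equation}

\begin{lemma}\label{lem:polar}
For $s\ge0$ and $z\in\mathbb{C}$, let $r=|s+z|$ and $\eta=\angle(s+z)$. Then
\begin{equation}\label{eq:dom}
|r-s|\le|z|,\qquad \max(r,s)\,|\eta|\le\pi|z| .
\end{equation}
As $s\to\infty$, uniformly for bounded $z$, we have $r/s\to1$, $\eta\to0$,
$r-s\to\re z$, and $s\eta\to\im z$.
\end{lemma}
\begin{IEEEproof}
In a triangle with sides $r,s,|z|$, the side $|z|$ faces the angle $|\eta|$. If
$|\eta|\le\pi/2$, then $|z|\ge\max(r,s)\sin|\eta|\ge2\max(r,s)|\eta|/\pi$.
Otherwise $|z|\ge\max(r,s)$. With the triangle inequality, this proves
\eqref{eq:dom} and hence the first two limits. The other two follow from
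$r-s=(2s\re z+|z|^2)/(r+s)$ and $r\sin\eta=\im z$.
\end{IEEEproof}

\section{Proof of Capacity Upper and Lower Bounds}\label{app:bounds}
\subsection{Proof of Theorem~\ref{th:ub} (Upper Bound)}
Take any admissible input and put $\ul{a}_k=e^{-jA\bar\varphi_k}\circ\ul{x}_k$. Then
$\norm{\ul{a}_k}=\norm{\ul{x}_k}$, and $a_{k,0},a_{k,1}$ are real and nonnegative.
After a rotation of the noise,
\begin{equation}
\ul{y}_k=e^{jA\bar\omega_k}\circ\ul{v}_k,\qquad
\bar\omega_k=\bar\varphi_k+\bar\theta_k\in\T^2,\qquad
\ul{v}_k=\ul{a}_k+\ul{z}_k .
\end{equation}
So the output is a function of $\bar\omega^n$ and $\ul{v}^n$, which are independent
given the input. Therefore
\begin{equation}\label{eq:split}
I(\ul{x}^n;\ul{y}^n)\le I(\ul{x}^n;\bar\omega^n)+I(\ul{x}^n;\ul{v}^n).
\end{equation}
By \eqref{eq:hD}, the first term is
\begin{equation}\label{eq:phasepart}
I(\ul{x}^n;\bar\omega^n)=h(\bar\omega^n)-h(\bar\theta^n)
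\le n\bigl(2\log(2\pi)-\hD\bigr).
\end{equation}

In the second term, $\im v_{k,0}$ and $\im v_{k,1}$ are independent noise and can
be discarded. The other $2M-2$ real coordinates of $\ul{v}_k$ have noise entropy
$(M-1)\log(\pi e)$. Their total second moment, averaged over $k$, is at most
$\rho+M-1=(M-1)\nu$. We bound their joint entropy by Gibbs' inequality with a
product pdf. For the real and imaginary parts of $v_{k,m}$, $m\ge2$, we use
$e^{-t^2/\nu}/\sqrt{\pi\nu}$. For $\re v_{k,0}$ and $\re v_{k,1}$, we use
\begin{equation}
q(t)=\frac{2}{\sqrt{\pi\nu}\,(1+\nu^{-1/3})}
\exp\Bigl(-\frac{t_+^2}{\nu}-\frac{t_-^2}{\nu^{1/3}}\Bigr),\qquad
t_\pm=\max(\pm t,0).
\end{equation}
Each of these two coordinates is a nonnegative signal plus $\mathcal N(0,1/2)$
noise, so it satisfies $\E t_-^2\le1/4$. Thus
\begin{align}
\frac1nI(\ul{x}^n;\ul{v}^n)
&\le(M-1)\log(\pi e\nu)+2\log\frac{1+\nu^{-1/3}}{2}+\frac{\nu^{-1/3}}{2}
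-(M-1)\log(\pi e)\nonumber\\
&\le(M-1)\log\nu-2\log2+\tfrac52\nu^{-1/3}.\label{eq:gausspart}
\end{align}
Inserting \eqref{eq:phasepart} and \eqref{eq:gausspart} into \eqref{eq:split} gives
\eqref{eq:ub}.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:lb} (Lower Bound)}
Let the amplitudes $\ul{s}_k$ be independent copies of $\ul{s}$. Let the phases
$\ul{\varphi}_k$ be uniform on $\T^M$, independent of each other and of the
amplitudes. The chain rule gives
\begin{equation}\label{eq:chain}
I(\ul{x}^n;\ul{y}^n)=I(\ul{s}^n;\ul{y}^n)
+\sum_{k=1}^nI(\ul{\varphi}_k;\ul{y}^n\mid\ul{s}^n,\ul{\varphi}^{k-1}).
\end{equation}
Since $\ul{r}_k=|\ul{y}_k|$ is observed,
$h(\ul{s}^n\mid\ul{y}^n)\le n\,h(\ul{r}-\ul{s})$. The first term is therefore at
least $n\bigl(h(\ul{s})-h(\ul{r}-\ul{s})\bigr)$.

The $k$th term of the sum is $M\log(2\pi)-h(\ul{\varphi}_k\mid F_k)$, where
$F_k=(\ul{s}^n,\ul{y}^n,\ul{\varphi}^{k-1})$. For $k\ge2$, \eqref{eq:polar} and
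$BA=0$ give, modulo $2\pi$,
\begin{align}
\bar\varphi_k+(\bar\delta_k+\bar\eta_k-\bar\eta_{k-1})
&=\angle\bar y_k-\angle\bar y_{k-1}+\bar\varphi_{k-1},\\
B\ul{\varphi}_k+B\ul{\eta}_k&=B\angle\ul{y}_k .
\end{align}
Both right-hand sides are functions of $F_k$. Because
$\ul{\varphi}\mapsto(\bar\varphi,B\ul{\varphi})$ preserves volume on $\T^M$,
\begin{equation}
h(\ul{\varphi}_k\mid F_k)\le h(\bar\varphi_k\mid F_k)+h(B\ul{\varphi}_k\mid F_k)
\le h(\bar\delta+\bar\eta-\bar\eta')+h(B\ul{\eta}\mid\ul{s}).
\end{equation}
Dropping the nonnegative term $k=1$ from \eqref{eq:chain}, dividing by $n$, and
letting $n\to\infty$ gives \eqref{eq:lb}.\hfill$\blacksquare$

\section{High-SNR Capacity Bounds}\label{app:hsnr}
\subsection{Proof of Theorem~\ref{th:hub} (High-SNR Upper Bound)}
Let $\rho\to\infty$ in \eqref{eq:ub}.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:hlb} (High-SNR Lower Bound)}
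For the moment, let $\ul{u}>0$ be any fixed random vector with
$\E\norm{\ul{u}}^2=M-1$ and with $h(\ul{u})$ and all $\E|\log u_m|$ finite. Apply
Theorem~\ref{th:lb} to $\ul{s}=\sqrt\mu\,\ul{u}$, where $\mu=\rho/(M-1)$. Every $s_m$
tends to infinity almost surely, so Lemma~\ref{lem:polar} lets us treat the three
subtracted entropies by dominated convergence.

First, $\E\norm{\ul{r}-\ul{s}}^2\to\E\norm{\re\ul{z}}^2=M/2$, and \eqref{eq:gauss}
gives
\begin{equation}\label{eq:t1}
h(\ul{r}-\ul{s})\le\frac M2\log(\pi e)+o(1).
\end{equation}

Second, $\bar\eta$ and $\bar\eta'$ tend to zero, and $\log f$ is continuous and
bounded. Hence
\begin{equation}\label{eq:t2}
h(\bar\delta+\bar\eta-\bar\eta')\le-\E\log f(\bar\delta+\bar\eta-\bar\eta')
=\hD+o(1).
\end{equation}

Third, define
\begin{equation}
\Sigma=B\diag(\ul{u})^{-2}B^{\mathsf T},\qquad Q=\Sigma^{-1/2}B\diag(\ul{u})^{-1}.
\end{equation}
Neither matrix depends on $\rho$. The eigenvalues of $\Sigma$ lie between constant
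multiples of $\min_mu_m^{-2}$ and $\max_mu_m^{-2}$, so $\log\det\Sigma$ is
integrable. The $M-2$ rows of $Q$ are orthonormal, so
$\E\norm{Q(\ul{s}\circ\ul{\eta})}^2\to\E\norm{Q\im\ul{z}}^2=(M-2)/2$. Since
$B\ul{\eta}=(\Sigma/\mu)^{1/2}Q(\ul{s}\circ\ul{\eta})$, \eqref{eq:gauss} gives
\begin{equation}\label{eq:t3}
h(B\ul{\eta}\mid\ul{s})\le\frac{M-2}{2}\log\frac{\pi e}{\mu}
+\frac12\E\log\det\Sigma+o(1).
\end{equation}

With \eqref{eq:t1}, \eqref{eq:t2}, \eqref{eq:t3}, and
$h(\ul{s})=h(\ul{u})+\frac M2\log\mu$, the bound \eqref{eq:lb} becomes
\begin{equation}\label{eq:general}
C(\rho)\ge(M-1)\log\frac{\mu}{\pi e}+M\log(2\pi)-\hD
+h(\ul{u})-\frac12\E\log\det\Sigma+o(1).
\end{equation}

The vector $\ul{u}$ of Theorem~\ref{th:hlb} meets the above conditions. Its pdf is
$2^M\pi^{-1}e^{-\norm{\ul{u}}^2}\prod_{m\ge2}u_m$, so
\begin{equation}
h(\ul{u})=\log\pi-M\log2+M-1-\sum_{m=2}^{M-1}\E\log u_m .
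\end{equation}
Inserting this and Hadamard's inequality $\det\Sigma\le\prod_{m\ge2}\Sigma_{mm}$
into \eqref{eq:general} yields
\begin{equation}
C(\rho)\ge U_{\mathrm{hsnr}}(\rho)
-\frac12\sum_{m=2}^{M-1}\E\log(u_m^2\Sigma_{mm})+o(1).
\end{equation}
Finally, $\Sigma_{mm}=\sum_iB_{mi}^2/u_i^2$, so
$\E\log(u_m^2\Sigma_{mm})=g_{\mathrm{hsnr}}(m)$ by \eqref{eq:B}.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:exact} (Exact Constant)}\label{app:exact}
For $\ul{u}>0$, define
\begin{equation}
W(\ul{u})=\int_{\R^2}e^{-\norm{\ul{u}\circ A\bar t\,}^2}\,d\bar t,\qquad
p(\ul{u})=\frac{W(\ul{u})}{J_M}\prod_{m=0}^{M-1}2u_me^{-u_m^2}.
\end{equation}
Integrating over $\ul{u}$ before $\bar t$ shows that $p$ is a pdf. The function $W$
is homogeneous of degree $-2$, so under $p$ the variable $\norm{\ul{u}}^2$ is gamma
distributed with mean $M-1$. For some $c>0$,
\begin{equation}\label{eq:Wbounds}
c\,\norm{\ul{u}}^{-2}\le W(\ul{u})\le\frac{\pi}{u_0u_1}.
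\end{equation}
In particular, $p$ is at most a constant multiple of the pdf used in
Theorem~\ref{th:hlb}. Its logarithmic moments and its entropy are therefore finite.

\subsection{Lower Bound}
Fix $\ul{u}$ and let $\ul{\xi}\sim\mathcal N(\ul{0},\frac12\diag(\ul{u})^{-2})$. The pdf
of $B\ul{\xi}$ at zero is $\pi^{-(M-2)/2}(\det\Sigma)^{-1/2}$. In the
volume-preserving coordinates $(\bar\xi,B\ul{\xi})$, the point $(\bar t,0)$
corresponds to $\ul{\xi}=A\bar t$. Integrating over $\bar t$ shows that the same value
equals $\pi^{-M/2}W(\ul{u})\prod_mu_m$. Hence
$p(\ul{u})=2^M\pi J_M^{-1}e^{-\norm{\ul{u}}^2}(\det\Sigma)^{-1/2}$, and for
$\ul{u}\sim p$,
\begin{equation}
h(\ul{u})-\frac12\E\log\det\Sigma=\log J_M-\log\pi-M\log2+M-1 .
\end{equation}
Inserting this into \eqref{eq:general} gives the lower bound in \eqref{eq:exact}.

\subsection{Upper Bound}
\emph{Reduction to one channel use.} The chain rule gives
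\begin{align}
I(\ul{x}^n;\ul{y}^n)
&=I(\ul{x}^n,\bar\theta^n;\ul{y}^n)-I(\bar\theta^n;\ul{y}^n\mid\ul{x}^n)\nonumber\\
&=h(\ul{y}^n)-nM\log(\pi e)-h(\bar\theta^n)+h(\bar\theta^n\mid\ul{x}^n,\ul{y}^n).
\end{align}
Bound the first and last entropies by sums over $k$, choose $k$ uniformly at random,
and drop the conditioning on $k$. With \eqref{eq:hD}, we obtain
\begin{equation}\label{eq:single}
C(\rho)\le\sup\bigl\{h(\ul{y})+h(\bar\theta\mid\ul{x},\ul{y})\bigr\}-M\log(\pi e)-\hD .
\end{equation}
The supremum is over single channel uses with $\E\norm{\ul{x}}^2\le\rho$, in which
$\bar\theta$ is uniform and independent of $\ul{x}$. We use \eqref{eq:polar} without
the time index.

\emph{The conditional entropy.} The pair $(\ul{x},\ul{y})$ determines
$A\bar\theta+\ul{\eta}$ modulo $2\pi$. It thus determines both $\bar\theta+\bar\eta$ and
the real vector $\ul{d}=\ul{\eta}-A\bar\eta$ modulo $2\pi$. Let $\ul{\ell}$ be the
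integer vector with $\ul{d}-2\pi\ul{\ell}\in[-\pi,\pi)^M$. It ranges over a finite set
that depends only on $M$, and $(\ul{x},\ul{y},\ul{\ell})$ determines $\ul{d}$.

Let $P_{\ul{r}}$ be the orthogonal projection onto
$\{\ul{r}\circ A\bar t:\bar t\in\R^2\}$. Since $\ul{r}>0$ almost surely, there is a
unique $\bar\tau$ with $\ul{r}\circ A\bar\tau=P_{\ul{r}}(\ul{r}\circ\ul{\eta})$. It
satisfies $\ul{r}\circ A(\bar\tau-\bar\eta)=P_{\ul{r}}(\ul{r}\circ\ul{d})$, so
$\bar\tau-\bar\eta$ is a function of $(\ul{x},\ul{y},\ul{\ell})$. Gibbs' inequality with
the pdf $e^{-\norm{\ul{r}\circ A\bar t\,}^2}/W(\ul{r})$ now gives
\begin{align}
h(\bar\theta\mid\ul{x},\ul{y})=h(\bar\eta\mid\ul{x},\ul{y})
&\le H(\ul{\ell})+h(\bar\tau\mid\ul{x},\ul{y},\ul{\ell})\nonumber\\
&\le H(\ul{\ell})+\E\log W(\ul{r})+\E\norm{P_{\ul{r}}(\ul{r}\circ\ul{\eta})}^2 .
\label{eq:cond}
\end{align}
Here $\log W(\ul{r})$ is integrable by \eqref{eq:Wbounds}, because each $y_m$ has a
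bounded pdf and a finite second moment.

\emph{The output entropy.} Put $\kappa=(\rho+M)/(M-1)$. A vector with amplitudes
$\sqrt\kappa\,\ul{u}$, $\ul{u}\sim p$, and independent uniform phases has the pdf
\begin{equation}
q_\kappa(\ul{y})=\frac{W(|\ul{y}|)\,e^{-\norm{\ul{y}}^2/\kappa}}{\pi^M\kappa^{M-1}J_M}.
\end{equation}
Let $D\ge0$ be the relative entropy of the output distribution with respect to
$q_\kappa$. Since $\E\norm{\ul{y}}^2\le(M-1)\kappa$,
\begin{equation}
h(\ul{y})+\E\log W(\ul{r})\le\log(\pi^M\kappa^{M-1}J_M)+M-1-D .
\end{equation}
Together with \eqref{eq:single} and \eqref{eq:cond}, this gives
\begin{equation}
C(\rho)\le(M-1)\log\kappa+\log J_M-\hD+\sup\Xi,\qquad
\Xi=H(\ul{\ell})+\E\norm{P_{\ul{r}}(\ul{r}\circ\ul{\eta})}^2-1-D .
\end{equation}

\emph{The remainder.} It remains to show that $\sup\Xi\le o(1)$. We use an
escape-to-infinity argument in the spirit of \cite{moser}. Suppose that
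$\Xi\ge\varepsilon>0$ along a sequence of inputs with $\rho\to\infty$. The first two
terms of $\Xi$ are bounded, the second by \eqref{eq:dom}, so $D$ is bounded.

For fixed $R>0$, the event $\mathcal E=\{\min_m|y_m|\le R\}$ has probability
$q_\kappa(\mathcal E)\to0$ under $q_\kappa$. Data processing for relative entropy gives
\begin{equation}
\Pr(\mathcal E)\log\frac{1}{q_\kappa(\mathcal E)}\le D+\log2,
\end{equation}
so $\Pr(\mathcal E)\to0$. Thus $\min_mr_m\to\infty$ in probability, and by
\eqref{eq:dom} the same holds for $\min_ms_m$. Lemma~\ref{lem:polar} then gives, in
probability,
\begin{equation}
\ul{\eta}\to\ul{0},\qquad r_m/s_m\to1,\qquad \ul{r}\circ\ul{\eta}-\im\ul{z}\to\ul{0}.
\end{equation}
The first limit implies $\Pr(\ul{\ell}=\ul{0})\to1$, and hence $H(\ul{\ell})\to0$. The
second implies $P_{\ul{r}}-P_{\ul{s}}\to0$ in probability, because the range of
$P_{\ul{r}}$ is the image of the range of $P_{\ul{s}}$ under a diagonal map that tends
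to the identity.

It follows that
$\norm{P_{\ul{r}}(\ul{r}\circ\ul{\eta})}^2-\norm{P_{\ul{s}}\im\ul{z}}^2\to0$ in probability.
This difference is at most $\pi^2\norm{\ul{z}}^2$ in absolute value, so its
expectation also tends to zero. Finally, $\E\norm{P_{\ul{s}}\im\ul{z}}^2\le1$, since
$P_{\ul{s}}$ has rank at most two and is independent of $\ul{z}$. Hence
$\limsup\Xi\le0$, a contradiction.\hfill$\blacksquare$

\end{document}
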